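\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Truncated Harmonic Functions and Mass]{Truncated Harmonic Functions and The Mass of Asymptotically Flat 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the Bray-Kazaras-Khuri-Stern lower bound for the mass of an asymptotically flat 3-manifold, and of its rigidity statement, under the original hypotheses. The metric and the harmonic function are cut off together on a large annulus, beyond which they are exactly Euclidean and exactly linear. The level set argument then has no boundary terms to estimate at infinity, the loss of harmonicity costs only a quadratic error, and the mass is read off from the linearized scalar curvature.
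\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Consider a smooth, connected, complete Riemannian 3-manifold $(M,g)$. It is called asymptotically flat if its scalar curvature $R_g$ is integrable, and if removing some compact set leaves finitely many ends, each carrying coordinates $x\in\mathbb{R}^3\setminus B_1$ in which
\begin{equation}\label{af}
g_{ij}-\delta_{ij}=O_2(|x|^{-q}),\qquad q>\tfrac12 .
\end{equation}
Here $v=O_k(|x|^{s})$ stands for $|\partial^l v|\leq C|x|^{s-l}$, $0\leq l\leq k$. Fix an end $M_{end}$, and write $S_r$ for its coordinate spheres and $n$ for their outer unit normals. The ADM mass of this end is
\begin{equation}\label{mass}
m=\lim_{r\to\infty}\frac{1}{16\pi}\int_{S_r}\sum_{i,j}(g_{ij,i}-g_{ii,j})\,n^j\,dA .
\end{equation}
The normal and area element may be taken from either $g$ or $\delta$, since the two integrals differ by $O(r^{1-2q})$. The basic fact about this quantity is the positive mass theorem.

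\begin{theorem}\label{pmt}
A complete asymptotically flat 3-manifold with $R_g\geq 0$ has $m\geq 0$, with equality only for Euclidean space.
\end{theorem}

Schoen and Yau \cite{SchoenYauI} proved this with minimal surfaces, and Witten \cite{Witten} with spinors. Later proofs use inverse mean curvature flow \cite{HuiskenIlmanen}, Ricci flow \cite{Li}, and the Green's function \cite{AMO}. Building on a formula of Stern \cite{Stern}, Bray, Kazaras, Khuri, and Stern \cite{BKKS} obtained a quantitative version. It is formulated on the \textit{exterior region} $M_{ext}\supset M_{end}$ supplied by \cite[Lemma 4.1]{HuiskenIlmanen}. This region has $M_{end}$ as its only end, its boundary is minimal, and it is diffeomorphic to $\mathbb{R}^3$ with finitely many open balls, whose closures are disjoint, removed. In particular it is simply connected, and it equals $M$ when its boundary is empty.

\begin{theorem}[{\cite[Theorem 1.2]{BKKS}}]\label{main}
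Let $M_{ext}$ be an exterior region, of mass $m$, in a complete asymptotically flat 3-manifold $(M,g)$. If $u$ is harmonic on $M_{ext}$, has vanishing normal derivative along $\partial M_{ext}$, and is asymptotic to a coordinate function of the end, then
\begin{equation}\label{bound}
16\pi m\geq\int_{M_{ext}}\left(\frac{|\nabla^2u|^2}{|\nabla u|}+R_g|\nabla u|\right)dV .
\end{equation}
If in addition $R_g\geq0$, then $m\geq 0$, and $m=0$ forces $(M,g)\cong(\mathbb{R}^3,\delta)$.
\end{theorem}

As usual, the integrand is taken to be zero at critical points of $u$. No sign is imposed on $R_g$ in \eqref{bound}.

The aim of this note is a simpler proof of Theorem \ref{main}. Most of the work in the original proof is done at infinity \cite[Section 6]{BKKS}. One changes to harmonic coordinates, rewrites the mass as a flux through cylinders, and expands both the flux of $\nabla|\nabla u|$ and the geodesic curvature of the level curves, until their sum is recognized as the mass. Miao \cite{Miao} gave a version of this calculation on cubes, and the extension to general boundaries in \cite{HMT} builds on the original one.

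The work closest to ours is the interpolation method of Bray, Hirsch, Kazaras, Khuri, and Zhang \cite[Section 7]{BHKKZ}. They observe that if $g$ is joined to $\delta$ across a large annulus, as in the density theorem of \cite{SchoenYauII}, then the mass reappears as scalar curvature in the annulus. They illustrate this route to \eqref{bound} with the Schwarzschild metric, and use the idea to avoid boundary computations in the hyperbolic setting. Changing the metric has a price, however, as long as one works with harmonic functions. A new Laplace equation must be solved for each annulus, the gradients of the solutions must be controlled uniformly, and the solutions must be shown to converge to $u$. They are also only asymptotically linear, so that their level sets still have to be examined at infinity.

The point of the present proof is to give up harmonicity, and to truncate $u$ with the same cutoff as $g$. Each level set then ends in an exact Euclidean plane, so that Gauss-Bonnet applies with no error. The Laplacian of the truncated function enters the level set formula only through its square. On an annulus of radius $L$ this contributes $O(L^{1-2q})$, which tends to zero precisely because $q>\frac12$. Thus no coordinates are changed, no geodesic curvature is expanded, and no equation is solved other than the one defining $u$. The case of equality also uses only this one function.

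The remaining ingredients are known, and are proved below in the form needed. Lemma \ref{identity} is Stern's formula, in the version for general functions from \cite{HKK} and \cite[Section 4]{BHKKZ}. The treatment of the Neumann boundary and the connectivity argument follow \cite{BrayStern,BKKS}. Critical points are removed by a monotone cutoff in the length of the gradient, a device used in \cite{AMO}. Together with Fatou's lemma, it replaces the two-step limit in \cite[Section 4]{BKKS}.

\section{Preparing the Metric and the Function}
\label{sec2}

\subsection{The harmonic function}\label{sec:harmonic}
This subsection recalls standard linear theory. Label the coordinates so that $u$ is asymptotic to $x^1$. We take this to mean that $u-x^1=O(|x|^{1-q})$ for some $q>\frac12$, which covers the condition in \cite[Section 3.2]{BKKS}; see also Remark \ref{weak}. After decreasing exponents, the same $q\in(\frac12,1)$ serves here and in \eqref{af}. Since $\Delta_g(u-x^1)=g^{ij}\Gamma_{ij}^1=O_1(|x|^{-1-q})$, the interior Schauder estimate on the balls $B_{|x|/2}(x)$ gives
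\begin{equation}\label{udecay}
u-x^1=O_2(|x|^{1-q}).
\end{equation}

Such a function always exists. Fill in the missing balls of $M_{ext}$ and extend $g$ smoothly over them in any way, obtaining $\widehat M\cong\mathbb{R}^3$. By \cite[Theorem 3.1]{Bartnik}, with $q$ decreased slightly, there are harmonic functions $y^i=x^i+O(|x|^{1-q})$ on $\widehat M$, and together with the constants they span the harmonic functions of at most linear growth. Complete $C_c^\infty(M_{ext})$, with no boundary condition, in the norm $\|\nabla\varphi\|_{L^2}$. This space embeds in $L^6$ by the Sobolev inequality. The trace inequality and the Riesz representation theorem then provide an element $z$ with
\[
\int_{M_{ext}}\langle\nabla z,\nabla\varphi\rangle\,dV=\int_{\partial M_{ext}}\varphi\,\partial_n y^1\,dA\qquad\text{for all }\varphi,
\]
where $n$ is the unit normal pointing out of $M_{ext}$. By elliptic regularity $z$ is smooth and harmonic with $\partial_nz=\partial_ny^1$, and it is bounded because it lies in $L^6$. We may therefore take $u=y^1-z$.

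\begin{remark}\label{weak}
It is enough to assume that $u-x^1=o(|x|)$. Indeed, extend $u$ smoothly to $\widehat M$. Then $\Delta_g u$ has compact support, so the same Hilbert space argument on $\widehat M$ gives a bounded $z$ with $\Delta_g z=\Delta_g u$. The harmonic function $u-z$ is a combination of $1,y^1,y^2,y^3$, and by its leading term it is $y^1$ plus a constant. Hence $u-x^1=O(|x|^{1-q})$.
\end{remark}

\subsection{Truncation}
Let $M_r$ be the compact part of $M_{ext}$ enclosed by $S_r$, and let $A_L=\{L\leq|x|\leq 2L\}$. Fix a smooth function $\eta:\mathbb{R}\to[0,1]$ which equals $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$. For large $L$, put $(g_L,u_L)=(g,u)$ on $M_L$ and
\begin{equation}
g_L=\delta+\eta\left(\tfrac{|x|}{L}\right)(g-\delta),\qquad
u_L=x^1+\eta\left(\tfrac{|x|}{L}\right)(u-x^1)\qquad\text{for }|x|\geq L .
\end{equation}
From \eqref{af} and \eqref{udecay}, on $A_L$ we have
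\begin{equation}\label{annulus}
|\partial^l(g_L-\delta)|\leq CL^{-q-l},\qquad|\partial^l(u_L-x^1)|\leq CL^{1-q-l},\qquad l=0,1,2,
\end{equation}
with $C$ independent of $L$. In particular $u_L$ has no critical points in $\{|x|\geq L\}$ once $L$ is large. The pair $(h,f)=(g_L,u_L)$ then has the following properties.
\begin{enumerate}
\item Outside a compact set, $h=\delta$ and $f=x^1$.
\item With respect to $h$, the boundary $\partial M_{ext}$ is minimal and $\partial_nf=0$.
\item $\Delta_hf=0$ in a neighborhood of each critical point of $f$.
\end{enumerate}
A smooth metric $h$ and a smooth function $f$ on $M_{ext}$ satisfying (1)--(3) will be called a \textit{truncated pair}.

\section{Scalar Curvature and the Level Sets of a Truncated Pair}
\label{sec3}

Throughout this section $(h,f)$ is a truncated pair, and all geometric quantities refer to $h$. Set $w=|\nabla f|$, and on the open set $U=\{w>0\}$ define
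\begin{equation}
\nu=\frac{\nabla f}{w},\qquad X=\nabla w-(\Delta f)\,\nu,\qquad
Q=\frac{|\nabla^2f|^2-(\Delta f)^2}{w}+R_hw .
\end{equation}
By (1), both $X$ and $Q$ vanish outside a compact set. We will show that $Q$ has nonpositive integral. The level sets are denoted by $\Sigma_t=f^{-1}(t)$, and their Gaussian curvature by $K$.

\begin{lemma}\label{identity}
On $U$ we have $\dv X=\frac12Q-Kw$. On any open subset of $U$ where $f$ is harmonic, $\dv X\geq w\Ric(\nu,\nu)$.
\end{lemma}

\begin{proof}
Let $II$ and $H=\dv\nu$ be the second fundamental form and mean curvature of the level sets. Bochner's formula and $\dv((\Delta f)\nu)=\partial_\nu\Delta f+H\Delta f$ give
\begin{equation}\label{bochner}
w\dv X=|\nabla^2f|^2-|\nabla w|^2+w^2\Ric(\nu,\nu)-wH\Delta f .
\end{equation}
As $dw=\nabla^2f(\nu,\cdot)$, we have $|\nabla w|\leq|\nabla^2f|$, and the second claim follows. For the first, put $a=\nabla^2f(\nu,\nu)$. Since $wII$ is the tangential part of $\nabla^2f$,
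\[
wH=\Delta f-a,\qquad w^2|II|^2=|\nabla^2f|^2-2|\nabla w|^2+a^2 .
\]
The Gauss equation $2\Ric(\nu,\nu)=R_h-2K+H^2-|II|^2$ now turns \eqref{bochner} into
\[
2w\dv X=|\nabla^2f|^2+w^2(R_h-2K)+\left[w^2H^2-2wH\Delta f-a^2\right],
\]
and the bracket equals $-(\Delta f)^2$.
\end{proof}

By (2), $\nabla f$ is tangent to $\partial M_{ext}$. Hence for a regular value $t$, the set $\Sigma_t$ is a properly embedded surface which meets $\partial M_{ext}$ orthogonally along $\partial\Sigma_t$. Its outer conormal is $n$, so the geodesic curvature of $\partial\Sigma_t$ is $\kappa=\langle\nabla_\tau n,\tau\rangle$, where $\tau$ is a unit vector orthogonal to $n$ and $\nu$. This formula defines a bounded function $\kappa$ on all of $U\cap\partial M_{ext}$. Minimality means that $\langle\nabla_\nu n,\nu\rangle=-\kappa$, and differentiating $\langle\nabla f,n\rangle=0$ in the direction $\nu$ yields
\begin{equation}\label{flux}
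\langle X,n\rangle=\nabla^2f(\nu,n)=-w\langle\nabla_\nu n,\nu\rangle=w\kappa\qquad\text{on }U\cap\partial M_{ext}.
\end{equation}

\begin{lemma}\label{gaussbonnet}
If $t$ is a regular value of $f$, then $\Sigma_t$ is connected and
\begin{equation}\label{gb}
\int_{\Sigma_t}K\,dA+\int_{\partial\Sigma_t}\kappa\,ds\leq0 .
\end{equation}
\end{lemma}

\begin{proof}
For large $r$, the set $\Sigma_t\setminus M_r$ is the flat plane $\{x^1=t\}$ with a round disc removed. So if $\Sigma_t$ is disconnected, it has a compact component $\Sigma'$. This component separates $M_{ext}$. Otherwise some loop would cross it exactly once, which is impossible in a simply connected manifold by the homotopy invariance of mod 2 intersection numbers. As there is only one end, $M_{ext}\setminus\Sigma'$ has a bounded component $E$.

Since $t$ is regular, $f\not\equiv t$ on $E$. Thus the maximum or the minimum of $f$ over $\overline E$ differs from $t$, and the points where it is attained form a nonempty compact set $Z\subset E$. These points are critical, including those on $\partial M_{ext}$ by the Neumann condition, so $f$ is harmonic near them by (3). The strong maximum principle and the Hopf lemma then show that $Z$ is open. This is absurd, because $M_{ext}$ is connected and noncompact.

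It follows that $\Sigma_t\cap M_r$ is a compact connected surface with nonempty boundary, and so has Euler characteristic $\chi\leq1$. Its outer boundary is a round circle in a flat plane, with total geodesic curvature $2\pi$. By Gauss-Bonnet, the left side of \eqref{gb} equals $2\pi\chi-2\pi\leq0$.
\end{proof}

\begin{prop}\label{nonpositive}
For every truncated pair, $\displaystyle\int_UQ\,dV\leq0$.
\end{prop}

\begin{proof}
By (1), (3), and compactness, $f$ is harmonic on $\{w<\varepsilon_0\}$ for some $\varepsilon_0>0$. On $\{0<w<\varepsilon_0\}$ we then have $Q\geq R_hw$ and $\dv X\geq w\Ric(\nu,\nu)$, while on $\{w\geq\varepsilon_0\}$ both functions are continuous with compact support. Hence $Q$ and $\dv X$ have integrable negative parts on $U$, which justifies the use of Fatou's lemma and the coarea formula below.

Choose a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$, and let $\zeta_\varepsilon=\zeta(w/\varepsilon)$ for $0<\varepsilon<\varepsilon_0$. Extended by zero, $\zeta_\varepsilon X$ is a smooth compactly supported vector field on $M_{ext}$. Wherever $\nabla\zeta_\varepsilon\neq0$ we have $X=\nabla w$, so that $\langle\nabla\zeta_\varepsilon,X\rangle\geq0$. The divergence theorem and \eqref{flux} therefore give
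\[
\int_U\zeta_\varepsilon\dv X\,dV\leq\int_{U\cap\partial M_{ext}}\zeta_\varepsilon w\kappa\,dA .
\]
Let $\varepsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right, to find
\begin{equation}\label{divergence}
\int_U\dv X\,dV\leq\int_{U\cap\partial M_{ext}}w\kappa\,dA .
\end{equation}

Almost every $t$ is a regular value by Sard's theorem, and the gradient of $f|_{\partial M_{ext}}$ has length $w$. The coarea formula on $M_{ext}$ and on its boundary, together with Lemmas \ref{identity} and \ref{gaussbonnet}, now yields
\begin{align*}
\frac12\int_UQ\,dV&=\int_{\mathbb{R}}\int_{\Sigma_t}\left(\frac{\dv X}{w}+K\right)dA\,dt\\
&\leq\int_{\mathbb{R}}\left(\int_{\Sigma_t}\frac{\dv X}{w}\,dA-\int_{\partial\Sigma_t}\kappa\,ds\right)dt\\
&=\int_U\dv X\,dV-\int_{U\cap\partial M_{ext}}w\kappa\,dA .
\end{align*}
This is nonpositive by \eqref{divergence}.
\end{proof}

\section{The Mass Inequality}
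\label{sec4}

\subsection{The contribution of the annulus}
Let $Q_L$ denote the function $Q$ of the pair $(g_L,u_L)$. It agrees with the integrand of \eqref{bound} on $M_L$, and it vanishes outside $M_{2L}$. Only the region in between remains.

\begin{lemma}\label{annulusmass}
As $L\to\infty$, $\displaystyle\int_{A_L}Q_L\,dV_{g_L}\to-16\pi m$.
\end{lemma}

\begin{proof}
Write $(h,f)=(g_L,u_L)$. By \eqref{annulus}, on $A_L$ we have
\[
|\nabla f|=1+O(L^{-q}),\qquad dV_h=(1+O(L^{-q}))\,dx,\qquad|\nabla^2f|^2+(\Delta f)^2=O(L^{-2-2q}).
\]
The coordinate expression for scalar curvature is
\[
R_h=\sum_{i,j}\partial_j(h_{ij,i}-h_{ii,j})+O\left(|h-\delta||\partial^2h|+|\partial h|^2\right),
\]
in which the sum is $O(L^{-2-q})$ and the remainder is $O(L^{-2-2q})$. As $A_L$ has volume $O(L^3)$,
\[
\int_{A_L}Q_L\,dV_{h}=\int_{A_L}\sum_{i,j}\partial_j(h_{ij,i}-h_{ii,j})\,dx+O(L^{1-2q}).
\]
Since $h=\delta$ near $S_{2L}$ and $h=g$ near $S_L$, the Euclidean divergence theorem shows that the integral on the right is the negative of the integral over $S_L$ in \eqref{mass}. The error tends to zero because $q>\frac12$.
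\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{pmt}}
For large $L$, Proposition \ref{nonpositive} applied to $(g_L,u_L)$ states that
\begin{equation}
\int_{M_L}\left(\frac{|\nabla^2u|^2}{|\nabla u|}+R_g|\nabla u|\right)dV\leq-\int_{A_L}Q_L\,dV_{g_L}.
\end{equation}
Let $L\to\infty$. The right side tends to $16\pi m$ by Lemma \ref{annulusmass}. On the left, monotone convergence applies to the first term, and dominated convergence to the second since $R_g$ is integrable and $|\nabla u|$ is bounded. This proves \eqref{bound}, and hence $m\geq0$ when $R_g\geq0$.

Suppose that $R_g\geq0$ and $m=0$. By \eqref{bound}, $\nabla^2u=0$ wherever $\nabla u\neq0$. Thus $|\nabla u|^2$ has vanishing differential everywhere, and by its limit at infinity it equals $1$. So $\nabla u$ is a parallel unit vector field. If $\partial M_{ext}$ were nonempty, a maximum point of $u|_{\partial M_{ext}}$ would be a critical point of $u$, by the Neumann condition. Therefore $M=M_{ext}$ is diffeomorphic to $\mathbb{R}^3$. The flow $\Phi_s$ of $\nabla u$ is complete and consists of isometries, and every orbit tends to infinity because $u(\Phi_s(p))=u(p)+s$. The curvature tensor decays at infinity by \eqref{af}, so for each $p\in M$
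\[
|\mathrm{Rm}|(p)=\lim_{s\to\infty}|\mathrm{Rm}|(\Phi_s(p))=0 .
\]
Being complete, simply connected, and flat, $(M,g)$ is isometric to $(\mathbb{R}^3,\delta)$. This completes the proof of Theorem \ref{main}. Theorem \ref{pmt} follows by applying it to the function constructed in Section \ref{sec:harmonic}. \qed

\end{document}
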